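\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\advance\textwidth by 1.2in \advance\oddsidemargin by -.6in \advance\evensidemargin by -.6in

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem*{theom}{Theorem}
\newtheorem*{prop}{Proposition}
\newtheorem*{lem}{Lemma}
\newtheorem*{cor}{Corollary}
\theoremstyle{definition}
\newtheorem*{example}{Example}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}

\newcommand{\lie}[1]{\mathfrak{#1}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bJ}{\mathbf{J}}
\newcommand{\bw}{\mathbf{w}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\htt}{ht}
\DeclareMathOperator{\mult}{mult}

\begin{document}

\title[Root multiplicities and graph coloring by elimination]{Root multiplicities and graph coloring by eliminating a vertex or an edge}
\author{Claude}
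\date{Autonomous unpublished manuscript}

\begin{abstract}
Arunkumar, Kus and Venkatesh expressed the generalized chromatic polynomial of the graph of a Borcherds algebra in terms of root multiplicities. We give a short proof of their theorem which uses neither the denominator identity nor the combinatorics of words and heaps. Once the irrelevant Serre relations are discarded, each vertex and each edge of the graph generates a free ideal, and this alone forces the product over the roots to be a sum over independent sets. The same lemma yields their bases of the root spaces.
\end{abstract}
\maketitle

\section{Introduction}
Borcherds algebras \cite{Bor88} extend the class of Kac--Moody algebras by admitting imaginary simple roots. Their root multiplicities are hard to compute in general, but for a large family of roots they are governed by the colorings of a graph. Venkatesh and Viswanath \cite{VV15} found this for sums of distinct simple roots of a Kac--Moody algebra, and Arunkumar, Kus and Venkatesh \cite{AKV18} extended it to Borcherds algebras. The purpose of this note is to give a short proof of the general result.

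Let $\lie g$ be a Borcherds algebra with simple roots $\alpha_i$, $i\in I$, and graph $G$. For a finitely supported tuple $\bk=(k_i:i\in I)$ of non--negative integers put $\eta(\bk)=\sum_i k_i\alpha_i$. The generalized chromatic polynomial $\pi^G_{\bk}(q)$ counts the ways of giving each vertex $i$ a set of $k_i$ colors out of $q$ so that adjacent vertices get disjoint sets. We write $f[m]$ for the coefficient of a monomial $m$ in $f$.

\begin{theom}[\cite{AKV18}]
If $k_i\le 1$ whenever $\alpha_i$ is real, then
$$\pi^G_{\bk}(q)=(-1)^{\htt\eta(\bk)}\Big(\prod_{\alpha\in\Delta_+}(1-e^{-\alpha})^{q\mult\alpha}\Big)[e^{-\eta(\bk)}].$$
Consequently, for $\bk\ne0$,
$$\mult\eta(\bk)=\sum_{\ell\mid\bk}\frac{\mu(\ell)}{\ell}\,\big|\pi^G_{\bk/\ell}(q)[q]\big|.$$
\end{theom}

The proof in \cite{AKV18} starts from the Weyl--Kac--Borcherds denominator identity and analyzes its sum side by induction on length in the Weyl group. The recent formulas of \cite{CSV26} also rest on that identity. A more elementary route is known. The root spaces in question are weight spaces of the free partially commutative Lie algebra $\lie l$ of $G$; see \cite{Ar19,RA21}. One then identifies the enveloping algebra of $\lie l$ with the algebra of the partially commutative monoid, counts the elements of this monoid by the inversion formula of Cartier and Foata \cite{CF69} or its version for heaps, and applies the Poincar\'e--Birkhoff--Witt theorem. This is carried out, also for superalgebras, by Chaithra, Kus and Venkatesh \cite{CKV25}.

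We keep the passage to $\lie l$, but need no monoid, no inversion formula and no cancellation of signs. Let $K$ be a vertex or an edge of $G$. No defining relation of $\lie l$ involves two generators from $K$, and a universal property shows at once that these generators generate a free ideal. Hence the product over the roots of $\lie l$ has degree at most one in the variables of $K$. As this holds for every vertex and every edge, each monomial of the product is an independent set, and a coloring is just a list of independent sets. Apart from the presentation of the positive part of $\lie g$, the only result quoted in the proof is the Poincar\'e--Birkhoff--Witt theorem, applied to a free Lie algebra.

The freeness statement is a known form of Lazard elimination. It is a case of a theorem of Jurisich and Wilson \cite{JW04}, and elimination in $\lie l$ goes back to Duchamp and Krob \cite{DK92}; see also \cite{LD06}. We prove what we need in a few lines. The closest earlier argument is that of Jurisich \cite{Ju98}. For algebras with no two orthogonal imaginary simple roots, she eliminates all the imaginary generators, determines the generators of the resulting free Lie algebra, and combines Witt's formula with the Kac--Moody denominator identity. The step we have not found in the literature is to eliminate each vertex and each edge separately and to retain only a bound on degrees. It applies to every graph and makes it unnecessary to know the free generators.

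If one does list the free generators for a single vertex, one obtains the bases of $\lie g_{\eta(\bk)}$ constructed in \cite[Theorem 2]{AKV18}. We include this argument as well.

The paper is organized as follows. Section~\ref{sec2} fixes notation and recalls Witt's identity. Section~\ref{sec3} contains the proof of the theorem above. Section~\ref{sec4}, which is not needed for it, treats the bases.

\section{Borcherds algebras and Witt's identity}\label{sec2}

\subsection{} All vector spaces are complex. Let $I$ be a finite or countable set and $A=(a_{ij})_{i,j\in I}$ a Borcherds--Cartan matrix. Thus $A$ is real and symmetrizable, each $a_{ii}$ is $2$ or non--positive, and for $i\ne j$ the entry $a_{ij}$ is non--positive, is an integer if $a_{ii}=2$, and vanishes exactly when $a_{ji}$ does. We call $i$ and $\alpha_i$ \emph{real} if $a_{ii}=2$. The graph $G$ has vertex set $I$, and distinct vertices $i,j$ are adjacent if $a_{ij}\neq0$. An \emph{independent set} is a finite, possibly empty, set of pairwise non--adjacent vertices.

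The Borcherds algebra $\lie g$ has generators $e_i,f_i,h_i$ $(i\in I)$ and relations
$$[h_i,h_j]=0,\quad [h_i,e_j]=a_{ij}e_j,\quad [h_i,f_j]=-a_{ij}f_j,\quad [e_i,f_j]=\delta_{ij}h_i,$$
together with
\begin{align}
[e_i,e_j]&=0&&\text{if $i,j$ are not adjacent,}\label{comm}\\
(\ad e_i)^{1-a_{ij}}e_j&=0&&\text{if $i$ is real and $j$ is adjacent to $i$,}\label{serre}
\end{align}
and the same two families for the $f_i$. It is graded by $Q=\bigoplus_i\mathbb Z\alpha_i$, with $e_i,f_i,h_i$ of weights $\alpha_i,-\alpha_i,0$. Put $Q_+=\sum_i\mathbb Z_+\alpha_i$, and write $\beta\le\gamma$ if $\gamma-\beta\in Q_+$. For $0\ne\beta=\sum_i b_i\alpha_i\in Q_+$ put $\htt\beta=\sum_ib_i$ and $\mult\beta=\dim\lie g_\beta$. The positive roots $\beta\in\Delta_+$ are those with $\mult\beta\neq0$.

We use the standard description of the positive part: $\lie n^+=\bigoplus_{\beta\in\Delta_+}\lie g_\beta$ \emph{is the Lie algebra with generators $e_i$ and defining relations \eqref{comm} and \eqref{serre}}; see \cite{Ju96} or \cite[\S2.1]{Ju98}. This belongs to the elementary part of the theory. Before the two families are imposed the $e_i$ generate a free Lie algebra, and the left sides of \eqref{comm} and \eqref{serre} commute with all the $f_k$.

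\subsection{} Write $x_i=e^{-\alpha_i}$ and $x^\beta=e^{-\beta}$. For a space $V$ graded by $Q_+\setminus\{0\}$ with finite dimensional weight spaces, define formal power series in the $x_i$ by
$$\ch V=\sum_\beta(\dim V_\beta)\,x^\beta,\qquad R(V)=\prod_\beta(1-x^\beta)^{\dim V_\beta}.$$
Clearly $R(V\oplus W)=R(V)R(W)$. Let $F(V)$ be the free Lie algebra on the space $V$. Its enveloping algebra is the tensor algebra of $V$, whose Hilbert series is $(1-\ch V)^{-1}$. By the Poincar\'e--Birkhoff--Witt theorem this series is also $R(F(V))^{-1}$. This is Witt's identity \cite{Wi37}:
\begin{equation}\label{witt}
R(F(V))=1-\ch V.
\end{equation}

\section{Free ideals, root multiplicities and chromatic polynomials}\label{sec3}

\subsection{} \emph{From now on $\bk$ is a non--zero, finitely supported tuple of non--negative integers with $k_i\le1$ for all real $i$, and $\eta=\eta(\bk)$.}

The weighted bond lattice $L_G(\bk)$ consists of the unordered partitions $\bJ$ of the multiset with $k_i$ copies of each $i$ into non--empty multisets, each of which spans a connected subgraph of $G$. Parts may repeat. We write $|\bJ|$ for the number of parts, $D(J,\bJ)$ for the number of times the part $J$ occurs, and $\beta(J)=\sum_{i\in J}\alpha_i$, counting repetitions. The following is \cite[Theorem 1]{AKV18}, together with the form given in the introduction.

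\begin{thm}\label{main}
As polynomials in $q$,
$$(-1)^{\htt\eta}\,\pi^G_{\bk}(q)=R(\lie n^+)^q[x^\eta]=\sum_{\bJ\in L_G(\bk)}(-1)^{|\bJ|}\prod_{J}\binom{q\mult\beta(J)}{D(J,\bJ)},$$
where the product runs over the distinct parts $J$ of $\bJ$.
\end{thm}

\subsection{} Let $\lie l$ be the Lie algebra with generators $e_i$ $(i\in I)$ and only the relations \eqref{comm}. The kernel of $\lie l\to\lie n^+$ is the ideal generated by the left sides of \eqref{serre}. Each of them contains a real generator at least twice, so the kernel has no weight $\le\eta$. Hence
\begin{equation}\label{same}
\lie l_\beta\cong\lie g_\beta\qquad\text{for }0\neq\beta\in Q_+,\ \beta\le\eta .
\end{equation}

\subsection{}\label{elim} Let $K=\{i\}$ be a vertex or $K=\{i,j\}$ an edge of $G$. Give the generators indexed by $K$ degree $1$ and the others degree $0$, and let $\lie l^{(n)}$ be the part of $\lie l$ of degree $n$.

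\begin{lem}
We have $\lie l\cong\lie l^{(0)}\ltimes F(\lie l^{(1)})$, compatibly with weights.
\end{lem}

\begin{proof}
The action of $\lie l^{(0)}$ on $\lie l^{(1)}$ extends to an action on $F(\lie l^{(1)})$ by derivations. Let $\tilde{\lie l}$ be the semidirect product. The inclusions of $\lie l^{(0)}$ and $\lie l^{(1)}$ induce a homomorphism $p:\tilde{\lie l}\to\lie l$, which preserves weights and is the identity in degrees $0$ and $1$. The generators of $\lie l$ lie in these degrees. So do its defining relations, because $K$ contains no two distinct non--adjacent vertices. Therefore the generators, viewed in $\tilde{\lie l}$, satisfy the relations and define a graded homomorphism $s:\lie l\to\tilde{\lie l}$ with $ps=\mathrm{id}$. Then $s$ too is the identity in degrees $0$ and $1$. These degrees generate $\tilde{\lie l}$, so $s$ is onto and $p$ is an isomorphism.
\end{proof}

\subsection{}\label{indep} For an independent set $S$ put $x^S=\prod_{i\in S}x_i$. The next identity is known (see, for instance, \cite{CKV25}); the point is its proof.

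\begin{prop}
We have $R(\lie l)=\sum_S(-1)^{|S|}x^S$, where $S$ runs over the independent sets.
\end{prop}

\begin{proof}
For every vertex or edge $K$, Lemma~\ref{elim} and \eqref{witt} give
\begin{equation}\label{key}
R(\lie l)=R(\lie l^{(0)})\,\big(1-\ch\lie l^{(1)}\big).
\end{equation}
The first factor does not involve the variables indexed by $K$, and the second has total degree at most one in them. So no monomial of $R(\lie l)$ is divisible by $x_i^2$ for a vertex $i$, or by $x_ix_j$ for an edge $\{i,j\}$. Only the monomials $x^S$ with $S$ independent remain. To find the coefficient of $x^S$, set $x_j=0$ for $j\notin S$. Since the $e_i$ with $i\in S$ commute, $R(\lie l)$ becomes $\prod_{i\in S}(1-x_i)$, and the coefficient is $(-1)^{|S|}$.
\end{proof}

\subsection{Proof of Theorem~\ref{main}} Recording which vertices receive each color turns a multicoloring into a list of $q$ independent sets, exactly $k_i$ of which contain $i$. This gives the familiar formula
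$$\pi^G_{\bk}(q)=\Big(\sum_S x^S\Big)^q[x^\eta].$$
By the binomial series the right side is a polynomial in $q$, so we may regard $q$ as an indeterminate. Replacing each $x_i$ by $-x_i$ and using Proposition~\ref{indep}, we get $(-1)^{\htt\eta}\pi^G_{\bk}(q)=R(\lie l)^q[x^\eta]$. Only the factors with $\beta\le\eta$ affect this coefficient, so \eqref{same} lets us replace $\lie l$ by $\lie n^+$. This is the first equality.

For the second, expand each factor as
$$(1-x^\beta)^{q\mult\beta}=\sum_{d\ge0}(-1)^d\binom{q\mult\beta}{d}x^{d\beta}.$$
A choice of exponents $d_\beta$ with $\sum_\beta d_\beta\beta=\eta$ is a multiset partition $\bJ$ with $D(J,\bJ)=d_{\beta(J)}$, and it contributes the stated term. If a part $J$ is disconnected, its vertices split into two non--empty sets with no edge between them. The two subalgebras of $\lie n^+$ that they generate commute, so together they generate only their sum. Thus $\mult\beta(J)=0$, and the term vanishes. \qed

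\subsection{} The multiplicity formula now follows as in \cite{AKV18}. Here $\mu$ is the M\"obius function, and $\ell\mid\bk$ means that $\ell$ divides every $k_i$.

\begin{cor}
We have
$$\mult\eta(\bk)=\sum_{\ell\mid\bk}\frac{\mu(\ell)}{\ell}\,\big|\pi^G_{\bk/\ell}(q)[q]\big|.$$
\end{cor}

\begin{proof}
The coefficient of $q$ in $R(\lie n^+)^q$ is $\log R(\lie n^+)=-\sum_{\beta}\sum_{\ell\ge1}\frac1\ell(\mult\beta)\,x^{\ell\beta}$. So Theorem~\ref{main} gives $|\pi^G_{\bk}(q)[q]|=\sum_{\ell\mid\bk}\frac1\ell\mult\eta(\bk/\ell)$. The same holds for each $\bk/d$ with $d\mid\bk$, and M\"obius inversion finishes the proof.
\end{proof}

\begin{example}
Let $G$ be the path $1-2-3$ and $K=\{1,2\}$. Then $\lie l^{(0)}=\mathbb Ce_3$, and $\lie l^{(1)}$ has the basis $e_1$, $(\ad e_3)^ne_2$ $(n\ge0)$. Equation \eqref{key} reads
$$R(\lie l)=(1-x_3)\Big(1-x_1-\frac{x_2}{1-x_3}\Big)=1-x_1-x_2-x_3+x_1x_3.$$
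The proof above uses from this only that $x_1^2$, $x_1x_2$ and $x_2^2$ divide no monomial.
\end{example}

\begin{rem}
(1) The hypothesis on $\bk$ was used only for \eqref{same}. Thus Theorem~\ref{main}, its corollary and Theorem~\ref{basis} below hold under the weaker hypothesis that $k_i\le-a_{ij}$ whenever $i$ is real, $j$ is adjacent to $i$ and $k_j>0$.

(2) If no simple root is real, every $\bk$ is allowed. By the Poincar\'e--Birkhoff--Witt theorem the Hilbert series of $\mathbf U(\lie n^+)^{\otimes q}$ is $R(\lie n^+)^{-q}$. Theorem~\ref{main} therefore gives $\dim(\mathbf U(\lie n^+)^{\otimes q})_{\eta}=(-1)^{\htt\eta}\pi^G_{\bk}(-q)$, which is the Hilbert series formula of \cite[\S5]{AKV18}.
\end{rem}

\section{Bases of the root spaces}\label{sec4}

The bases of \cite{AKV18} were rederived by means of heaps in \cite{RA21}. We obtain them from Lemma~\ref{elim}, in the spirit of \cite{DK92}.

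\subsection{} Let $M$ be the monoid of words in the alphabet $I$, taken modulo interchanges of two consecutive letters that are not adjacent in $G$. For a non--empty word $\bw=i_1\cdots i_r$ put
$$e(\bw)=(\ad e_{i_1})\cdots(\ad e_{i_{r-1}})\,e_{i_r}\in\lie l,$$
and let the weight of $\bw$ be $\alpha_{i_1}+\dots+\alpha_{i_r}$. An allowed interchange does not change $e(\bw)$. Indeed, if it involves the last letter then both values are zero, and otherwise it interchanges two commuting operators. So $e(\bw)$ depends only on the class of $\bw$ in $M$, and it vanishes if two words in that class end in different letters.

Fix $i$ with $k_i>0$. Let $\mathcal X_i\subset M$ consist of the classes in which $i$ occurs exactly once and all of whose words end in $i$.\footnote{In the arXiv version of \cite{AKV18} the condition that $i$ occurs once is imposed on the factors of the $i$--form but is not repeated in the definition of $\mathcal X_i$. It is needed there too: otherwise a single edge with $\bk=(2,1)$ and $i=1$ would give two basis vectors for a space of dimension one.} Order $\mathcal X_i$ totally in any way. A Lyndon word in the alphabet $\mathcal X_i$ is a non--empty word that is lexicographically smaller than all its non--trivial rotations. Let $C^i(\bk,G)$ be the set of those of total weight $\eta$.

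Put $\iota(\bw)=e(\bw)$ for a letter $\bw\in\mathcal X_i$. For a longer Lyndon word $\bw=\mathbf u\mathbf v$, with $\mathbf v$ its longest proper Lyndon suffix, put $\iota(\bw)=[\iota(\mathbf u),\iota(\mathbf v)]$. We identify $\lie l_\eta$ with $\lie g_\eta$ by \eqref{same}.

\begin{thm}[{\cite[Theorem 2]{AKV18}}]\label{basis}
The elements $\iota(\bw)$, $\bw\in C^i(\bk,G)$, form a basis of $\lie g_\eta$. If $k_i=1$, then $C^i(\bk,G)$ is the set of all $\bw\in\mathcal X_i$ of weight $\eta$, so the corresponding right--normed brackets $e(\bw)$ are non--zero and form a basis of $\lie g_\eta$.
\end{thm}

\subsection{}\label{gens} We take $K=\{i\}$ in Lemma~\ref{elim} and list the free generators.

\begin{lem}
The elements $e(\bw)$, $\bw\in\mathcal X_i$, form a basis of $\lie l^{(1)}$.
\end{lem}

\begin{proof}
By antisymmetry, a bracket of generators containing $e_i$ exactly once has the form $\pm(\ad y_1)\cdots(\ad y_m)e_i$ with $y_t\in\lie l^{(0)}$. Each $\ad y_t$ is a non--commutative polynomial in the $\ad e_j$, $j\neq i$. So $\lie l^{(1)}$ is spanned by the $e(\mathbf ui)$, where $\mathbf u$ is a word without $i$, and these vanish unless $\mathbf ui\in\mathcal X_i$.

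For independence, map $\lie l$ to the monoid algebra $\mathbb CM$, with the commutator bracket, by $e_j\mapsto j$. Expanding the commutators shows that $e(\mathbf ui)$ goes to $\mathbf ui$ plus a signed sum of words that do not end in $i$. No such word represents an element of $\mathcal X_i$. Hence, for $\bw,\bw'\in\mathcal X_i$, the coefficient of $\bw'$ in the image of $e(\bw)$ is $\delta_{\bw,\bw'}$.
\end{proof}

\subsection{Proof of Theorem~\ref{basis}} By Lemmas~\ref{elim} and~\ref{gens}, the ideal $\bigoplus_{n\ge1}\lie l^{(n)}$ is the free Lie algebra on the $e(\bw)$, $\bw\in\mathcal X_i$. It contains $\lie l_\eta$ because $k_i>0$. The Lyndon words in a totally ordered set, bracketed as above, form a basis of the free Lie algebra on that set \cite[Chapters 4 and 5]{Re93}. Taking those of weight $\eta$ proves the first assertion. Every element of $C^i(\bk,G)$ has exactly $k_i$ letters from $\mathcal X_i$, which gives the second. \qed

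\end{document}
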